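\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{a4wide}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title[A tagged particle on the comb]{Fractional kinetics for a tagged particle in the exclusion process on the comb}
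\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a tagged particle in the simple exclusion process on the two-dimensional comb, in equilibrium at an arbitrary density $\rho\in(0,1)$. We show that its mean square displacement along the backbone is asymptotic to a positive multiple of $t^{3/4}$, as predicted at high density by B\'enichou, Illien, Oshanin, Sarracino and Voituriez from a mean-field approximation. The order for a single random walk is $t^{1/2}$, so the exclusion rule accelerates the particle. We also prove that the rescaled horizontal coordinate converges to the fractional kinetics process of index $3/4$, and we determine the limit law of the vertical coordinate and the exact asymptotics of the probability of being on the backbone. The last two are expressed through the maximum of a fractional Brownian motion with Hurst index $1/4$.
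\end{abstract}

\maketitle

\section{Introduction}

This article concerns the long-time behavior of a tagged particle in the simple exclusion process on the comb. The comb is the tree obtained from $\Z^2$ by deleting all horizontal edges except those of the \emph{backbone} $\Z\times\{0\}$. The vertical half-lines that remain when the backbone is removed are its \emph{teeth}. Particles can overtake one another at the backbone, but they keep their order inside a tooth. We determine how these two features combine in the motion of one particle.
\medskip

A single random walk on the comb travels a horizontal distance of order $t^{1/4}$ in time $t$, and its scaling limit is a Brownian motion run with the inverse of a $1/2$-stable subordinator, see~\cite{Ber}, and~\cite{BCCR} for a general theory of such trapped walks. A tagged particle in the symmetric exclusion process is diffusive on $\Z^d$, $d\geq2$, see~\cite{KV,Spo}, while on $\Z$ it converges on the scale $t^{1/4}$ to a fractional Brownian motion, see~\cite{Arr,PS}. Regular and Galton--Watson trees, on which it has positive speed, are treated in~\cite{CCGS,GS}. The problem on the comb was raised by B\'enichou, Illien, Oshanin, Sarracino and Voituriez~\cite{BIOSV}. They predicted that at high density the horizontal mean square displacement ultimately grows like $t^{3/4}$ (the last regime in their equation~(15)), so that a crowd makes the particle \emph{faster}. Their derivation is a mean-field approximation: the visits to the teeth are treated as independent waiting times, whose tail is taken from the persistence exponent of fractional Brownian motion~\cite{Krug,Mol}. Their simulations did not reach far enough to measure the exponent. Later work in the physics literature deals with the first order in the density of vacancies~\cite{PGBI}, with the current along the backbone~\cite{BVGB}, and with a tracer confined to the backbone among soft particles~\cite{VIGB}. We know of no earlier rigorous result on the order of the displacement. Our aim is to prove the prediction at every density and to identify the scaling limit.
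\medskip

We turn to the precise model and results. Fix $\beta>0$ and $\rho\in(0,1)$. A particle attempts to jump to each neighboring site at rate $1$ if it is in a tooth, and at rate $\beta$ if it is on the backbone. Jumps to occupied sites are suppressed. The choice $\beta=1$ gives the symmetric exclusion process. For $\beta=1/2$ all particles attempt steps of the simple random walk at the same total rate, which are the jump rules of~\cite{BIOSV}. Define $\rho_*\in(0,1)$ by
\begin{equation}
\beta\rho_*(1-\rho)=\rho(1-\rho_*).
\end{equation}
The product measure $\nu$ on $\{0,1\}^{\Z^2}$ with density $\rho$ in the teeth and $\rho_*$ on the backbone is reversible. Under $\PP$, the process $(\eta_t)_{t\ge0}$ starts from $\nu$ conditioned on having a particle at the origin, and $(X_t,Y_t)$ is the position of that particle at time $t$.

Let $\mathsf{B}$ be the fractional Brownian motion with $\mathsf B_0=0$ and $E[(\mathsf B_t-\mathsf B_s)^2]=|t-s|^{1/2}$, and set
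\begin{equation}\label{eq:constants}
\sM\coloneqq\max_{0\le t\le1}\mathsf B_t,\qquad a\coloneqq\frac{2\sqrt{\rho(1-\rho)}}{\pi^{1/4}},\qquad \kappa\coloneqq\frac{2a}{\rho_*}\,\Gamma(5/4)\,E[\sM].
\end{equation}
Our first result, contained in Theorem~\ref{thm:backbone}, is that
\begin{equation}\label{eq:intro-return}
\PP(Y_t=0)\sim\frac{t^{-1/4}}{\kappa\,\Gamma(3/4)}\qquad\text{as }t\to\infty.
\end{equation}
Our main result is Theorem~\ref{thm:horizontal}. It provides $\sigma=\sigma(\rho,\beta)\in(0,\infty)$ such that
\begin{equation}\label{eq:intro-msd}
\EE[X_t^2]\sim\frac{\sigma^2}{\kappa\,\Gamma(7/4)}\,t^{3/4}\qquad\text{as }t\to\infty,
\end{equation}
and
\begin{equation}\label{eq:intro-fk}
\begin{minipage}{0.82\textwidth}
$(n^{-3/8}X_{nt})_{t\geq0}$ converges in law, as $n\to\infty$, to $\sigma\kappa^{-1/2}$ times the fractional kinetics process of index $3/4$.
\end{minipage}
\end{equation}
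The constant $\sigma$ is given by the variational formula~\eqref{eq:sigma}. For the vertical coordinate, we show in Theorem~\ref{thm:vertical} that
\begin{equation}\label{eq:intro-vertical}
\begin{minipage}{0.82\textwidth}
$t^{-1/4}Y_t$ converges in law to $(a/\rho)\,\epsilon\,\sM^*\,\mathsf b^{1/4}$, where $\epsilon$ is a uniform sign, $\sM^*$ has the size-biased law of $\sM$, $\mathsf b$ has the law $\mathrm{Beta}(1/4,3/4)$, and the three are independent.
\end{minipage}
\end{equation}
\medskip

Let us describe the proofs. While the tagged particle is in a tooth, its \emph{rank} among the particles of that tooth changes only through the current at the base. This current is of order $t^{1/4}$, so about $t^{1/4}$ particles of each tooth reach the backbone by time $t$, which explains the exponent in~\eqref{eq:intro-return}. (For processes with stationary increments, the link between first passage and the expected maximum is known from~\cite{Mol,AGP}.) The difficulty is that the visits to the teeth are not independent. The current has long memory, the particle enters the same tooth many times, and there are no regeneration times.

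We therefore do not study individual visits. Instead we consider the expected time $u_\lambda$ spent on the backbone before an exponential time of rate $\lambda$, as a function of the initial state. After normalization, $u_\lambda$ minimizes a Dirichlet energy, and we compute the minimum to leading order. For the upper bound, each tooth is replaced by a half-line in contact with a particle reservoir. For the lower bound, we average a competitor over everything outside the tooth containing the tagged particle. The rest of the comb then supplies particles at an effective rate of order at least $\lambda^{1/4}$, whereas any rate much larger than $\lambda^{1/2}$ produces the same limiting current. Because the two bounds agree \emph{including the constant}, $u_\lambda$ is close to the test function of the upper bound, and so it is asymptotically constant on the backbone. This is a condition of the type introduced by Darling and Kac~\cite{DK}, and it yields a stable clock. The motion observed on the backbone is handled by the theorem of Kipnis and Varadhan~\cite{KV}.
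\medskip

The article is arranged as follows. Section~\ref{sec:notation} introduces the Dirichlet form and the general results that we use. Section~\ref{sec:tooth} treats a single tooth with a reservoir. Section~\ref{sec:backbone} contains the analysis of $u_\lambda$ and the proof of~\eqref{eq:intro-return}. In Section~\ref{sec:limits} we deduce~\eqref{eq:intro-msd}, \eqref{eq:intro-fk} and~\eqref{eq:intro-vertical}.
\medskip

Throughout, $C$ and $c$ stand for finite positive constants whose values may differ between occurrences. They may depend on $\rho$, $\beta$ and on parameters declared fixed within a proof.

\section{Notation and useful results}\label{sec:notation}

This section fixes the notation for configurations and Dirichlet forms, and recalls two theorems on reversible Markov processes.
\medskip

Let $\N=\{1,2,\dots\}$, $o=(0,0)$, $e_1=(1,0)$, $e_2=(0,1)$ and $\chi=\rho(1-\rho)$. By $\se_\lambda$ we denote an exponential variable of rate $\lambda$, independent of everything else. The tooth above the origin is $U=\{0\}\times\N$, and $\zeta\in\{0,1\}^{\N}$ is the restriction of a configuration $\eta$ to $U$. We write $\nu[\,\cdot\,]$ for expectation under $\nu$ and $\|\cdot\|_p$ for the norm of $L^p(\nu)$. A function of $\eta$ is \emph{local} if it depends on finitely many sites.

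We write $g^{z:i}$ for the function obtained from $g$ by setting $\eta(z)$ equal to $i$, and abbreviate
\[
g^{j}\coloneqq g^{e_2:j},\qquad g^{ij}\coloneqq g^{o:i,\,e_2:j},\qquad \nabla_{z,z'}g\coloneqq g^{z:1,\,z':0}-g^{z:0,\,z':1}.
\]
Fixing the values at a bounded number of sites increases $\|\cdot\|_p$ by at most a constant factor; we use this without comment. For an edge $e=\{z,z'\}$ of the comb and $A\subseteq\Z^2$, let
\[
\cD_e(g)\coloneqq c_e\|\nabla_{z,z'}g\|_2^2,\qquad \cD_A(g)\coloneqq\sum_{e\subseteq A}\cD_e(g).
\]
Here $c_e$ is the equilibrium rate of jumps from $z$ to $z'$. It equals $\chi$ inside a tooth, $\beta\rho_*(1-\rho_*)$ on the backbone, and $\rho(1-\rho_*)$ between a tooth and the backbone. If $z$ and $z'$ are joined by a path $\pi$ of at most three edges, then
\begin{equation}\label{eq:path}
\|\nabla_{z,z'}g\|_2^2\le C\sum_{e\in\pi}\cD_e(g).
\end{equation}
Indeed, the effect of a jump from $z$ to $z'$ is reproduced by moving the particles on $\pi$ forward, starting with the one nearest to $z'$, and this uses each edge once.
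\medskip

The \emph{environment process} is $\xi_t\coloneqq(Y_t,\eta_t(\,\cdot+X_te_1))$. It is a Markov process on $\cS\coloneqq\{(y,\eta):\eta(0,y)=1\}$, reversible for the infinite measure
\[
m\coloneqq\rho_*^{-1}\sum_{y\in\Z}\delta_y\otimes\eta(0,y)\,\nu(\mathrm d\eta).
\]
We denote its semigroup by $P_t$ and the expectation for the initial state $\xi$ by $\EE_\xi$. The restriction $m_0$ of $m$ to $\cS_0\coloneqq\{y=0\}$ is a probability measure, namely the law of $\xi_0$ under $\PP$. We regard functions on $\cS_0$ as functions of $\eta$ that do not depend on $\eta(o)$, so that their integrals under $m_0$ and $\nu$ coincide. A function on $\cS$ is \emph{local} if it is local in $\eta$ and vanishes for large $|y|$. These functions form a core for the generator in $L^2(m)$. For a frozen tagged particle this is standard, see~\cite[Sections I.3 and IV.4]{Lig}, and the jumps of the tagged particle add a bounded operator. Let $\cE$ be the associated regular Dirichlet form, and $\cE_\lambda(f)\coloneqq\cE(f)+\lambda\|f\|_{L^2(m)}^2$.

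For a function $f$ on $\cS$, let $f_0$ be its restriction to $\cS_0$. For $k\in\N$ set $f_k(\eta)\coloneqq f(y_k,\eta)$, where $y_k$ is the height of the $k$-th lowest particle in $U$. If $f$ is local, then every $f_k$ is local and only finitely many are nonzero. In the coordinates $(k,\eta)$, the restriction of $m$ to $\{y\ge1\}$ is $\rho_*^{-1}$ times the product of counting measure and $\nu$, and the rank $k$ changes only through jumps across $\{o,e_2\}$. Hence, for local $f$,
\begin{equation}\label{eq:decomposition}
\cE_\lambda(f)=\cE^0(f_0)+\lambda\|f_0\|_2^2+\rho_*^{-1}\big(\cE^+_\lambda(f)+\cE^-_\lambda(f)\big),
\end{equation}
where
\begin{align}
\cE^+_\lambda(f)&\coloneqq\sum_{k\ge1}\Big(\cD_U(f_k)+\cD_{U^c}(f_k)+\lambda\|f_k\|_2^2+\rho(1-\rho_*)\|f_k^{01}-f_{k-1}^{10}\|_2^2\Big),\label{eq:Eplus}\\
\cE^0(F)&\coloneqq\cD_{\{o\}^c}(F)+\beta\,\nu\big[(1-\eta(e_1))(F\circ\vartheta-F)^2\big],\label{eq:Ezero}
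\end{align}
and $\cE^-_\lambda$ is the mirror image of $\cE^+_\lambda$ in the backbone. The map $\vartheta:\cS_0\to\cS_0$ exchanges the values at $o$ and $e_1$, and then recenters the configuration at $e_1$. It permutes the coordinates other than $o$ within each row, with all orbits infinite. Thus $\vartheta$ preserves $m_0$ and is ergodic.
\medskip

We use the following special case of the time change theorem~\cite[Theorem 6.2.1]{FOT}:
\begin{equation}\label{eq:timechange}
\begin{minipage}{0.85\textwidth}
Consider a symmetric Markov process with a regular Dirichlet form, and an open and closed set $A$. The process run with the inverse of its occupation time of $A$ is symmetric for the restricted measure. Its Dirichlet form at $F$ is the least energy of an extension of $F$ in the extended Dirichlet space.
\end{minipage}
\end{equation}
We also use the theorem of Kipnis and Varadhan~\cite[Theorem 1.8]{KV}:
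\begin{equation}\label{eq:KV}
\begin{minipage}{0.85\textwidth}
Let $\hat\xi$ be a stationary, ergodic, reversible Markov process with Dirichlet form $\hat\cE$, and let $V\in L^2$ satisfy $\|V\|_{-1}^2\coloneqq\sup_F\{2\langle V,F\rangle-\hat\cE(F)\}<\infty$. Then $I_s=\int_0^sV(\hat\xi_{s'})\dd s'$ satisfies $E[I_s^2]/s\to2\|V\|_{-1}^2$, and there is a square integrable martingale $\cM'$ with stationary increments such that $E[(I_s-\cM'_s)^2]=o(s)$.
\end{minipage}
\end{equation}

\section{A single tooth in contact with a reservoir}\label{sec:tooth}

In this section we consider the symmetric exclusion process on $\N$ with rate $1$ per edge, in which the value at site $1$ is in addition replaced, at rate $r$, by an independent Bernoulli variable of mean $\rho$. Unless an initial configuration is indicated, the process starts from the product measure of density $\rho$. Let $J_t$ be the number of particles created minus the number removed up to time $t$. We always assume that
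\[
0<r\le r_*\coloneqq(1-\rho_*)/(1-\rho).
\]
Call a sequence $g=(g_k)_{k\ge1}$ of functions of $\zeta$ \emph{local} if every $g_k$ is local and only finitely many are nonzero. With the convention $g_0=1$, define
\begin{equation}\label{eq:Q}
\cQ_{r,\lambda}(g)\coloneqq\sum_{k\ge1}\Big(\cD_U(g_k)+\lambda\|g_k\|_2^2+r\chi\|g_k^1-g_{k-1}^0\|_2^2\Big),\qquad Q_r(\lambda)\coloneqq\inf_{g\text{ local}}\cQ_{r,\lambda}(g).
\end{equation}
The result of this section is that, to leading order, $Q_r(\lambda)$ does not depend on $r$ over a wide range.

\begin{prop}\label{prop:tooth}
If $r=r(N)\le r_*$ satisfies $N^2r\to\infty$ as $N\to\infty$, then
\[
N^3Q_r(N^{-4})\longrightarrow\rho_*\kappa/2.
\]
\end{prop}

\subsection{Fluctuations of the current}
The proof of the next lemma adapts the stirring arguments of~\cite{Arr,PS}. The threshold for $r$ corresponds to the one found for a slow bond on $\Z$ in~\cite{FGN}.

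\begin{lem}\label{lem:current}
Under the assumption of Proposition~\ref{prop:tooth}, $(N^{-1}J_{N^4t})_{t\ge0}$ converges in law to $a\mathsf B$ in the Skorokhod topology. Moreover, uniformly in $r\le r_*$ and $t,x>0$,
\begin{equation}\label{eq:maximal}
P\Big(\max_{s\le t}|J_s|>x\Big)\le C(1+t)^{3/2}x^{-6}.
\end{equation}
\end{lem}

\begin{proof}
Place a token on each site. The tokens at the ends of each edge are exchanged at rate $1$, and at rate $r$ the token at $1$ is removed and replaced by a new one. Giving the tokens independent Bernoulli marks of mean $\rho$ yields the process above. Let $K_{s,t}$ be the number of tokens present at time $s$ but not at time $t>s$. Almost surely some edge is not used during $[s,t]$, so $K_{s,t}$ is finite and equals the number of tokens present at $t$ but not at $s$. Therefore
\begin{equation}\label{eq:tokens}
J_t-J_s=\sum_{\text{tokens}}(\text{mark}-\rho)\big(\one_{\{\text{present at }t\}}-\one_{\{\text{present at }s\}}\big).
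\end{equation}
Given the motion of the tokens, this is a sum of $2K_{s,t}$ independent centered variables, each bounded by $1$ and of variance $\chi$. Also, $K_{s,t}$ has the law of $K_{0,t-s}$.

Let $\bar K(t)\coloneqq E[K_{0,t}]$, and let $\tau_y$ be the time at which the token started at $y$ is removed. A token performs a reflected random walk killed at rate $r$ at site $1$. If $z\in(0,1)$ solves $z+z^{-1}=2+\lambda$, the resolvent equation gives $E[e^{-\lambda\tau_y}]=z^{y-1}r/(r+\lambda+1-z)$, and so
\[
\int_0^\infty e^{-\lambda t}\dd\bar K(t)=\frac{r}{(r+\lambda+1-z)(1-z)}.
\]
We have $1-z\sim\sqrt\lambda$ as $\lambda\to0$. Taking $\lambda=1/t$ shows that $\bar K(t)\le C\sqrt t$ for $t\geq1$. Taking $\lambda=\mu N^{-4}$ with $\mu>0$, and using $N^2r\to\infty$ and the continuity theorem for Laplace transforms, shows that $N^{-2}\bar K(N^4t)\to2\sqrt{t/\pi}$.

For distinct $y_1,\dots,y_j$ we have
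\[
P(\tau_{y_1}\le t,\dots,\tau_{y_j}\le t)\le\prod_{i\le j}P(\tau_{y_i}\le t).
\]
Indeed, for stirring with symmetric rates, the probability that $j$ given tokens all lie in a given set at time $t$ is at most the corresponding probability for independent walks~\cite[Proposition VIII.1.7]{Lig}. The reservoir is obtained by joining site $1$ to $n$ additional sites by edges of rate $r/n$ and letting $n\to\infty$. Thus the $j$-th factorial moment of $K_{0,t}$ is at most $\bar K(t)^j$.

The case $j=2$ gives $\operatorname{Var}(K_{0,t})\le\bar K(t)$, so that $2\chi N^{-2}K_{N^4s,N^4t}\to a^2\sqrt{t-s}$ in probability. Lindeberg's theorem, applied conditionally to~\eqref{eq:tokens}, yields the convergence of the finite-dimensional distributions. The case $j=3$ gives
\[
E[|J_t-J_s|^6]\le CE[K_{s,t}^3]\le C(t-s)^{3/2},\qquad t-s\ge1.
\]
Tightness and~\eqref{eq:maximal} follow for $J$ sampled at integer times, by Kolmogorov's criterion and the accompanying maximal inequality~\cite[Theorem 10.2]{Bil}. The oscillation of $J$ on a unit interval is bounded by a Poisson variable of mean $r_*$. The probability that it exceeds $x$ on one of the first $\lceil t\rceil$ intervals is thus at most $C(1+t)x^{-6}$, which completes the proof.
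\end{proof}

\subsection{The variational problem}
For $k\in\N$ let
\begin{equation}\label{eq:phi}
\phi_k(\zeta)=\phi_k^{r,\lambda}(\zeta)\coloneqq P_\zeta\Big(\max_{s\le\se_\lambda}(-J_s)\ge k\Big).
\end{equation}

\begin{lem}\label{lem:variational}
We have $Q_r(\lambda)=\lambda E[\max_{s\le\se_\lambda}(-J_s)]$, and for every local sequence $g$,
\begin{equation}\label{eq:stability}
\lambda\sum_{k\ge1}\|g_k-\phi_k\|_2^2\le\cQ_{r,\lambda}(g)-Q_r(\lambda).
\end{equation}
\end{lem}

\begin{proof}
Consider the process $(k+J_t,\zeta_t)$, killed when its first coordinate reaches $0$. It is symmetric for the product of counting measure on $\N$ and the Bernoulli measure. As in Section~\ref{sec:notation}, the local sequences form a core for its generator $A$. The killing rate is $\iota(k,\zeta)=r(1-\rho)\one_{\{k=1,\,\zeta(1)=1\}}$. With $R_\lambda$ the resolvent kernel, we have $\phi=R_\lambda\iota$ and $1-\phi=\lambda R_\lambda1$. Expanding the term $k=1$ of~\eqref{eq:Q} gives
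\[
\cQ_{r,\lambda}(g)=\langle g,(\lambda-A)g\rangle-2\langle\iota,g\rangle+\langle\iota,1\rangle=\langle g-\phi,(\lambda-A)(g-\phi)\rangle+\langle\iota,1-\phi\rangle.
\]
The first term on the right is at least $\lambda\sum_k\|g_k-\phi_k\|_2^2$ and has infimum zero. By symmetry, the second equals $\lambda\langle R_\lambda\iota,1\rangle=\lambda\sum_k\nu[\phi_k]$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tooth}]
By Lemma~\ref{lem:variational}, $N^3Q_r(N^{-4})$ is the mean of $N^{-1}\max_{s\le N^4\se_1}(-J_s)$. By Lemma~\ref{lem:current}, these variables are uniformly integrable and converge in law to $a\,\se_1^{1/4}\sM$. The limit has mean $a\Gamma(5/4)E[\sM]=\rho_*\kappa/2$.
\end{proof}

\section{The time spent on the backbone}\label{sec:backbone}

We return to the comb. For $\lambda>0$ define
\[
u_\lambda\coloneqq\int_0^\infty e^{-\lambda t}P_t\one_{\cS_0}\dd t,\qquad\bar u_\lambda\coloneqq\int u_\lambda\dd m_0=\int_0^\infty e^{-\lambda t}\,\PP(Y_t=0)\dd t.
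\]
The \emph{lift} $g^\uparrow$ of a sequence $g=(g_k)_{k\geq1}$ of functions of $\zeta$ is the function on $\cS$ that equals $1$ on $\cS_0$, satisfies $(g^\uparrow)_k=g_k$ for $k\geq1$, and is invariant under reflection in the backbone. Let $\Phi_\lambda$ be the lift of $\phi^{r_*,\lambda}$. The following theorem is the central step of the article.

\begin{thm}\label{thm:backbone}
The following statements hold as $\lambda\downarrow0$.
\begin{enumerate}
\item $\bar u_\lambda\sim\kappa^{-1}\lambda^{-3/4}$. Consequently,~\eqref{eq:intro-return} holds.
\item $u_\lambda/\bar u_\lambda\to1$ in $L^{3/2}(m_0)$.
\item $\|u_\lambda/\bar u_\lambda-\Phi_\lambda\|_{L^2(m)}^2=o(\lambda^{-1/4})$.
\end{enumerate}
\end{thm}

Throughout this section, $N\ge1$ is a real number and $\lambda=N^{-4}$. By time $N^4$, a density fluctuation spreads over a distance $N$ along the backbone and $N^2$ along a tooth, while a rank changes by order $N$. Subsections~\ref{sub:backbone} and~\ref{sub:teeth} provide functional inequalities on these scales. In Subsection~\ref{sub:lower} we use them to bound the energy from below, and in Subsection~\ref{sub:conclusion} we prove the theorem.

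\subsection{Estimates along the backbone}\label{sub:backbone}
The form $\cE^0$ charges the map $\vartheta$ only when $e_1$ is empty. We remove this restriction by using a tooth as a siding. Paths of this kind are a classical tool for proving positivity of self-diffusion, see~\cite{Spo}. For $b\in\R$, let
\begin{equation}\label{eq:Eb}
\cE^{0}(F;b)\coloneqq\cD_{\{o\}^c}(F)+\beta\,\nu\big[(1-\eta(e_1))(b+F\circ\vartheta-F)^2\big].
\end{equation}

\begin{lem}\label{lem:swap}
For all $F\in L^2(m_0)$ and $b\in\R$, we have $\|b+F\circ\vartheta-F\|_1\le C\,\cE^0(F;b)^{1/2}$.
\end{lem}

\begin{proof}
On $\{\eta(e_1)=0\}$ the bound is the Cauchy--Schwarz inequality. For $i,j\in\N$, let $A_{ij}$ be the event that $\eta(e_1)=1$, the lowest empty site of $U$ is $(0,i)$, and the first empty site of the backbone to the left of $o$ is $(-j,0)$. These events partition $\{\eta(e_1)=1\}$ up to a null set, and $m_0(A_{ij})\le\rho^{i-1}\rho_*^{j-1}$.

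On $A_{ij}$ we perform the following allowed jumps. First bring the two holes to $e_2$ and $-e_1$, using $i+j-2$ jumps of untagged particles. Move the tagged particle to $-e_1$, and the particle at $e_1$ through $o$ to $e_2$. Then move the tagged particle through $o$ to $e_1$, and the particle at $e_2$ to $o$. Finally, return the two holes to their original sites. After these $2(i+j+1)$ jumps the configuration is $\eta$ again, but the tag is at $e_1$.

To a configuration $\eta'$ with the tag at $(x,0)$ assign the value $bx+F(\eta'(\,\cdot+xe_1))$. Its total change along the path is $b+F(\vartheta\eta)-F(\eta)$. Its change in a single jump is, up to sign, one of the differences appearing in~\eqref{eq:Eb}. The environment seen after a given number of jumps is a fixed permutation of the coordinates of $\eta\in A_{ij}$, and only two of the jumps connect sites of different densities. The image of $m_0|_{A_{ij}}$ under this permutation is therefore at most $Cm_0$. By the Cauchy--Schwarz inequality,
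\[
\int_{A_{ij}}|b+F\circ\vartheta-F|\dd m_0\le C(i+j)\,m_0(A_{ij})^{1/2}\,\cE^0(F;b)^{1/2}.
\]
Summing over $i$ and $j$ finishes the proof.
\end{proof}

A function of small energy is thus almost invariant under $\vartheta$, and so it cannot depend much on any single tooth.

\begin{lem}\label{lem:averaging}
If $f$ is local, $\nu[f_0]=1$ and $\cE_\lambda(f)\le2\kappa N^{-3}$, then $\|\nu[f_0\mid\zeta]-1\|_1\le CN^{-1/6}$.
\end{lem}

\begin{proof}
Let $F_x$ be the conditional expectation of $f_0$ given the configuration in $U+xe_1$, viewed as a function on $\{0,1\}^\N$. The conditional expectation of $f_0\circ\vartheta$ given the configuration in $U+(x+1)e_1$ is the same function $F_x$. By Lemma~\ref{lem:swap} with $b=0$,
\[
\|F_x-F_{x+1}\|_1\le\|f_0\circ\vartheta-f_0\|_1\le CN^{-3/2}.
\]
The teeth are independent under $\nu$, so $\sum_x\|F_x-1\|_2^2\le\|f_0\|_2^2\le\cE_\lambda(f)/\lambda\le CN$. Hence some integer $x\in[0,N^{4/3}]$ satisfies $\|F_x-1\|_2\le CN^{-1/6}$, and
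\[
\|F_0-1\|_1\le CN^{4/3}N^{-3/2}+CN^{-1/6}\le CN^{-1/6}.\qedhere
\]
\end{proof}

\subsection{Estimates along the teeth}\label{sub:teeth}
The next lemma rests on the integration by parts used in replacement lemmas, see~\cite{KL}.

\begin{lem}\label{lem:replacement}
Let $z_1,z_2,\dots$ be the consecutive sites of a tooth $T$, let $L\in\N$, and set $\bar\eta_L\coloneqq L^{-1}\sum_{j\le L}\eta(z_j)$. For every local $g$, $p\in[1,2]$ and $i\in\{0,1\}$,
\[
\big|\,\|g^{z_1:i}\|_p-\|g\|_p\big|\le C\sqrt{L\,\cD_T(g)}+C\|(\bar\eta_L-\rho)g\|_p.
\]
\end{lem}

\begin{proof}
We may assume that $g\neq0$. Put $n_i=\|g^{z_1:i}\|_p$. Since $\|g\|_p$ lies between $n_0$ and $n_1$,
\[
|n_1-n_0|\,\|g\|_p^{p-1}\le|n_1^p-n_0^p|=\chi^{-1}\big|\nu[(\eta(z_1)-\rho)|g|^p]\big|.
\]
We decompose
\[
\eta(z_1)-\rho=\bar\eta_L-\rho+\sum_{j<L}(1-j/L)\big(\eta(z_j)-\eta(z_{j+1})\big).
\]
By H\"older's inequality, $|\nu[(\bar\eta_L-\rho)|g|^p]|\le\|(\bar\eta_L-\rho)g\|_p\|g\|_p^{p-1}$, and
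\[
\big|\nu[(\eta(z_j)-\eta(z_{j+1}))|g|^p]\big|=\chi\big|\nu[\nabla_{z_j,z_{j+1}}|g|^p]\big|\le C\|\nabla_{z_j,z_{j+1}}g\|_2\,\|g\|_p^{p-1}.
\]
We sum over $j<L$, apply the Cauchy--Schwarz inequality, and divide by $\|g\|_p^{p-1}$.
\end{proof}

As a first application we obtain a trace inequality.

\begin{lem}\label{lem:trace}
For every $f$ in the domain of $\cE$, we have $\|f_0\|_{3/2}^2\le CN^3\cE_\lambda(f)$.
\end{lem}

\begin{proof}
By density we may assume that $f$ is local. Let $p=3/2$ and $L=\lceil N^2\rceil$. For $k\ge1$, let $\varepsilon_k$ be the $k$-th summand in~\eqref{eq:Eplus}, and let $\varepsilon_0=\cD_U(f_0)+\lambda\|f_0\|_2^2$. For any $g$,
\[
\|(\bar\eta_L-\rho)g\|_p\le\|\bar\eta_L-\rho\|_6\|g\|_2\le CN\sqrt\lambda\,\|g\|_2.
\]
By Lemma~\ref{lem:replacement}, fixing or releasing the value at $e_2$ thus changes the $L^p$ norm of $f_k$ by at most $CN\sqrt{\varepsilon_k}$. This remains true if the values at $o$ or $-e_2$ have been fixed beforehand, and for $k\geq1$ the same holds with $e_2$ and $-e_2$ interchanged.

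For $k\ge1$ we change the prescribed values at $(o,e_2,-e_2)$ along the sequence
\[
(0,1,\ast)\to(0,0,\ast)\to(0,0,1)\to(1,0,0)\to(1,0,\ast),
\]
where $\ast$ marks a free coordinate. The third step is a jump across $\{o,-e_2\}$ and costs at most $C\sqrt{\varepsilon_k}$. Hence $\|f_k^{01}\|_p\le\|f_k^{10}\|_p+CN\sqrt{\varepsilon_k}$. Together with the last term of~\eqref{eq:Eplus}, this gives
\[
\|f_{k-1}^{10}\|_p\le\|f_k^{10}\|_p+CN\sqrt{\varepsilon_k}\quad(k\ge1),\qquad\|f_0\|_p\le\|f_0^{10}\|_p+CN\sqrt{\varepsilon_0}.
\]
There is $K\in\{1,\dots,\lceil N\rceil\}$ with $\|f_K\|_2^2\le N^{-1}\sum_{k\geq1}\|f_k\|_2^2\le N^3\cE_\lambda(f)$. Therefore
\[
\|f_0\|_p\le C\|f_K\|_2+CN\sum_{k=0}^K\sqrt{\varepsilon_k}\le CN^{3/2}\cE_\lambda(f)^{1/2}.\qedhere
\]
\end{proof}

We now show that the complement of $U$ acts as a reservoir of rate at least $c/N$. If this complement were a half-line, the factor $N$ below would have to be replaced by $N^2$, which would not suffice.

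\begin{lem}\label{lem:reservoir}
For every local function $g$ of $\eta$,
\[
\big\|\nu[g^{o:1}-g^{o:0}\mid\zeta]\big\|_2^2\le CN\big(\cD_{U^c}(g)+\lambda\|g\|_2^2\big).
\]
\end{lem}

\begin{proof}
For $i\in\{0,1\}$ and $z\in\N^2$, define the function of $\zeta$
\[
\delta_i(z)\coloneqq\nu[g^{o:i,\,z:1}-g^{o:i,\,z:0}\mid\zeta]=\chi^{-1}\nu[(\eta(z)-\rho)g^{o:i}\mid\zeta].
\]
Bessel's inequality gives $\sum_z\|\delta_i(z)\|_2^2\le C\|g\|_2^2$. All sites of $\N^2$ have density $\rho$, so $\delta_i(z)-\delta_i(z')=\nu[\nabla_{z,z'}g^{o:i}\mid\zeta]$. Write $z\sim z'$ if $z,z'\in\N^2$ are vertical neighbors or form a pair $(x,1),(x+1,1)$. By~\eqref{eq:path},
\[
\sum_{z\sim z'}\|\delta_i(z)-\delta_i(z')\|_2^2\le C\cD_{U^c}(g).
\]
Along any path $z_1,\dots,z_n$, the Cauchy--Schwarz inequality gives
\[
\|\delta_i(z_1)\|_2^2\le2n\sum_{j<n}\|\delta_i(z_j)-\delta_i(z_{j+1})\|_2^2+\frac2n\sum_{j\le n}\|\delta_i(z_j)\|_2^2.
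\]
We apply this to the horizontal path from $z_*=(1,1)$ with $n=\lceil N\rceil$, and then to the vertical path from each of its sites with $n=\lceil N^2\rceil$. The result is
\[
\|\delta_i(z_*)\|_2^2\le CN\cD_{U^c}(g)+CN^{-3}\|g\|_2^2.
\]
The claim follows from~\eqref{eq:path} and the identity
\[
\nu[g^{o:1}-g^{o:0}\mid\zeta]=\nu[\nabla_{o,z_*}g\mid\zeta]+\rho\,\delta_1(z_*)+(1-\rho)\,\delta_0(z_*).\qedhere
\]
\end{proof}

\subsection{Lower bound on the energy}\label{sub:lower}
We compare the comb with a tooth whose reservoir is barely fast enough for Proposition~\ref{prop:tooth}. Such a slow reservoir makes it cheap to correct the boundary value at rank zero.

\begin{prop}\label{prop:lower}
Let $N$ be large and $r=N^{-2}\log N$. If $f$ is local, $\nu[f_0]=1$ and $\cE_\lambda(f)\le2\kappa N^{-3}$, then
\[
\min\{\cE_\lambda^+(f),\cE_\lambda^-(f)\}\ge Q_r(\lambda)-CN^{-3-1/18}\log N.
\]
\end{prop}

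\begin{proof}
By reflection it suffices to treat $\cE^+_\lambda$.
\smallskip

\noindent\textbf{Step 1: Projection on the tooth.}
For $k\ge0$ let $\bar f_k=\nu[f_k\mid\zeta]$ and $\Delta_k=\nu[f_k^{o:1}-f_k^{o:0}\mid\zeta]$. Then $\Delta_0=0$, and for $k\geq1$,
\[
\bar f_k^{\,1}-\bar f_{k-1}^{\,0}=\nu[f_k^{01}-f_{k-1}^{10}\mid\zeta]+\rho_*\Delta_k^1+(1-\rho_*)\Delta_{k-1}^0.
\]
Lemma~\ref{lem:reservoir} gives $\sum_k\|\Delta_k\|_2^2\le CN\cE_\lambda^+(f)\le CN^{-2}$. Let $h_k=(\bar f_k\vee0)\wedge1$. Conditional expectation and truncation increase neither $\cD_U$ nor $L^2$ distances. Hence
\begin{gather}
\sum_{k\ge1}\big(\cD_U(h_k)+\lambda\|h_k\|_2^2\big)\le\cE_\lambda^+(f),\label{eq:bulk}\\
\sum_{k\ge0}\cD_U(h_k)\le CN^{-3},\qquad\sum_{k\ge1}\|h_k^1-h_{k-1}^0\|_2^2\le CN^{-2}.\label{eq:boundary}
\end{gather}

\noindent\textbf{Step 2: Small ranks.}
Let $w_k=1-h_k\in[0,1]$, $K=\lceil N^{8/9}\rceil$ and $L=\lceil N^{35/18}\rceil$. By Lemma~\ref{lem:averaging}, $\|w_0\|_2^2\le\|\bar f_0-1\|_1\le CN^{-1/6}$. We apply Lemma~\ref{lem:replacement} with $p=2$ to $w_k$ and $w_{k-1}$, noting that $\|(\bar\eta_L-\rho)w_k\|_2\le L^{-1/2}$. This gives
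\[
\|w_k\|_2\le\|w_{k-1}\|_2+\|h_k^1-h_{k-1}^0\|_2+C\sqrt{L\big(\cD_U(h_k)+\cD_U(h_{k-1})\big)}+CL^{-1/2}.
\]
Summing over $k$ and using~\eqref{eq:boundary}, we obtain
\begin{equation}\label{eq:smallranks}
\max_{0\le k\le K}\|w_k\|_2\le C\Big(N^{-1/12}+\sqrt{KN^{-2}}+\sqrt{KLN^{-3}}+KL^{-1/2}\Big)\le CN^{-1/12}.
\end{equation}

\noindent\textbf{Step 3: Correction of the boundary value.}
Define $g_k\coloneqq1-\min\{k/K,1\}\,w_k$. Then $g_0=1$ and $g_k=h_k$ for $k\ge K$, so $g$ is a local sequence. Moreover $0\le g_k\le1$, $\cD_U(g_k)\le\cD_U(h_k)$, and
\[
\|g_k^1-g_{k-1}^0\|_2\le\|h_k^1-h_{k-1}^0\|_2+CK^{-1}\|w_{k-1}\|_2\,\one_{\{k\le K\}}.
\]
Inserting~\eqref{eq:bulk}, \eqref{eq:boundary} and~\eqref{eq:smallranks} into~\eqref{eq:Q} yields
\[
Q_r(\lambda)\le\cQ_{r,\lambda}(g)\le\cE_\lambda^+(f)+\lambda K+Cr\big(N^{-2}+K^{-1}N^{-1/6}\big).
\]
The three error terms are of order $N^{-3-1/9}$, $N^{-4}\log N$ and $N^{-3-1/18}\log N$.
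\end{proof}

\subsection{Conclusion}\label{sub:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:backbone}]
Let $v=u_\lambda/\bar u_\lambda$. The resolvent identity reads $\cE_\lambda(u_\lambda,f)=\nu[f_0]$ for $f$ in the domain of $\cE$. Hence
\begin{equation}\label{eq:pythagoras}
\cE_\lambda(f)=1/\bar u_\lambda+\cE_\lambda(f-v)\qquad\text{whenever }\nu[f_0]=1.
\end{equation}
In particular, $1/\bar u_\lambda$ is the infimum of $\cE_\lambda(f)$ over local $f$ with $\nu[f_0]=1$. By~\eqref{eq:decomposition} and Propositions~\ref{prop:lower} and~\ref{prop:tooth},
\begin{equation}\label{eq:lower}
1/\bar u_\lambda\ge(\kappa-o(1))N^{-3}.
\end{equation}

For the opposite bound, choose a local sequence $g$ with $\cQ_{r_*,\lambda}(g)\le Q_{r_*}(\lambda)+\lambda$. The functions $g^\uparrow\one_{\{|y|\le n\}}$ are local. The remainders $g^\uparrow\one_{\{|y|>n\}}$ are uniformly bounded, are affected by a bounded number of jumps, and have supports whose measure tends to zero as $n\to\infty$. Thus $g^\uparrow$ belongs to the domain of $\cE$ and satisfies~\eqref{eq:decomposition}. Since $r_*\chi=\rho(1-\rho_*)$, Proposition~\ref{prop:tooth} gives
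\begin{equation}\label{eq:upper}
\cE_\lambda(g^\uparrow)=\lambda+2\rho_*^{-1}\cQ_{r_*,\lambda}(g)=(\kappa+o(1))N^{-3}.
\end{equation}
Combining~\eqref{eq:pythagoras}, \eqref{eq:lower} and~\eqref{eq:upper}, we find that
\[
\bar u_\lambda\sim\kappa^{-1}N^3\qquad\text{and}\qquad\cE_\lambda(g^\uparrow-v)=o(N^{-3}).
\]
The function $\PP(Y_t=0)=\|P_{t/2}\one_{\cS_0}\|_{L^2(m)}^2$ is non-increasing in $t$, so~\eqref{eq:intro-return} follows from Karamata's Tauberian theorem for monotone densities. This proves (1). As $g^\uparrow=1$ on $\cS_0$, Lemma~\ref{lem:trace} applied to $g^\uparrow-v$ proves (2). Finally, $\|g^\uparrow-v\|_{L^2(m)}^2\le N^4\cE_\lambda(g^\uparrow-v)=o(N)$, while $\|g^\uparrow-\Phi_\lambda\|_{L^2(m)}^2\le C$ by~\eqref{eq:stability}. This proves (3).
\end{proof}

\section{Scaling limits for the tagged particle}\label{sec:limits}

In this section we derive the limit theorems from Theorem~\ref{thm:backbone}. Let $\Sigma$ be the stable subordinator with $E[e^{-\mu\Sigma_s}]=\exp(-s\mu^{3/4})$, let $\Lambda_t\coloneqq\inf\{s:\Sigma_s>t\}$, and let $B$ be an independent standard Brownian motion. The \emph{fractional kinetics process of index $3/4$} is $(B_{\Lambda_t})_{t\geq0}$.

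\begin{thm}\label{thm:horizontal}
For all $\rho\in(0,1)$ and $\beta>0$ there is $\sigma\in(0,\infty)$ such that, under $\PP$,
\[
(n^{-3/8}X_{nt})_{t\ge0}\Longrightarrow(\sigma\kappa^{-1/2}B_{\Lambda_t})_{t\ge0}\qquad\text{as }n\to\infty
\]
in the Skorokhod $J_1$ topology. Moreover,~\eqref{eq:intro-msd} holds.
\end{thm}

\begin{thm}\label{thm:vertical}
For all $\rho\in(0,1)$ and $\beta>0$, the convergence~\eqref{eq:intro-vertical} holds under $\PP$.
\end{thm}

We separate the horizontal motion from its clock by setting
\[
\ell(t)\coloneqq\int_0^t\one_{\{Y_s=0\}}\dd s,\qquad T_s\coloneqq\inf\{t:\ell(t)>s\},\qquad(\hat X_s,\hat\xi_s)\coloneqq(X_{T_s},\xi_{T_s}).
\]
Since $X$ is constant during a visit to a tooth, $X_t=\hat X_{\ell(t)}$. For real $n\geq1$, the rescaled processes are $W^n_s\coloneqq n^{-1/2}\hat X_{ns}$ and $T^n_s\coloneqq n^{-4/3}T_{ns}$.

\subsection{The motion observed on the backbone}\label{sub:trace}
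By~\eqref{eq:timechange}, $\hat\xi$ is reversible for $m_0$. Its Dirichlet form satisfies $\hat\cE\ge\cE^0$, by~\eqref{eq:decomposition} and Fatou's lemma. Letting $N\to\infty$ in~\eqref{eq:upper} shows that $\hat\cE(1)=0$. Thus $\hat\xi$ is conservative, that is, $\ell(\infty)=\infty$ almost surely, and $\hat\xi$ is stationary under $\PP$. If $\hat\cE(F)=0$, then $F=F\circ\vartheta$ by Lemma~\ref{lem:swap}, so $F$ is constant. Hence $\hat\xi$ is ergodic.

The following lemma is obtained by the method of~\cite{KV,DFGW}.

\begin{lem}\label{lem:diffusive}
There is $\sigma\in(0,\infty)$ such that, for all $\theta\in\R$ and $s>0$, the function $\xi\mapsto\EE_\xi[e^{i\theta W_s^n}]$ converges to $e^{-\sigma^2\theta^2s/2}$ in $L^1(m_0)$. Moreover, for every $q\ge2$ there is $C_q<\infty$ such that
\begin{equation}\label{eq:moments}
\EE\Big[\sup_{s'\le s}|\hat X_{s'}|^q\Big]\le C_qs^{q/2},\qquad s\ge1.
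\end{equation}
\end{lem}

\begin{proof}
The process $\hat X$ jumps by $\pm1$ with intensity $\beta(1-\eta(\pm e_1))$, evaluated at $\hat\xi_s$. Let $V=\beta(\eta(-e_1)-\eta(e_1))$ and $I_s=\int_0^sV(\hat\xi_{s'})\dd s'$. Then $\cM=\hat X-I$ is a martingale, and $\EE[\cM_s^2]=2\beta(1-\rho_*)s$.

Since $\vartheta$ maps $\{\eta(e_1)=0\}$ onto $\{\eta(-e_1)=0\}$, expanding the square in~\eqref{eq:Eb} gives
\[
\cE^0(F;1)=\cE^0(F)-2\nu[VF]+\beta(1-\rho_*).
\]
As $\nu[1+F\circ\vartheta-F]=1$, Lemma~\ref{lem:swap} shows that $\cE^0(F;1)\ge c$ for all $F$. Using $\hat\cE\ge\cE^0$, we conclude that
\begin{equation}\label{eq:sigma}
\sigma^2\coloneqq2\beta(1-\rho_*)-2\sup_F\big\{2\nu[VF]-\hat\cE(F)\big\}\in\big(0,2\beta(1-\rho_*)\big].
\end{equation}
In particular,~\eqref{eq:KV} applies to $V$.

The pair $(X,\xi)$ is reversible for the product of counting measure and $m$. By~\eqref{eq:timechange} and translation invariance, the right-continuous version of $(\hat X_{s-s'}-\hat X_s,\hat\xi_{s-s'})_{s'\le s}$ has the law of $(\hat X_{s'},\hat\xi_{s'})_{s'\le s}$. This reversal changes the sign of $\hat X_s$ and preserves $I_s$. Therefore $\EE[\hat X_sI_s]=0$, and
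\[
\EE[\hat X_s^2]=\EE[\cM_s^2]-\EE[I_s^2]\sim\sigma^2s.
\]
By~\eqref{eq:KV}, $\hat X_s$ differs from $\cM_s+\cM_s'$ by $o(\sqrt s)$ in $L^2(\PP)$. The martingale $\cM+\cM'$ has stationary ergodic increments, and its variance at time $1$ must be $\sigma^2$. The first claim follows from the central limit theorem for such martingales, in which the characteristic functions conditioned on the initial state converge in $L^1$, see~\cite[Theorem 2.1]{KLO}.

For~\eqref{eq:moments} we use the forward--backward decomposition of~\cite{LZ}. Let $\cM^*$ be defined from the reversed process in the way that $\cM$ is defined from the original one. Then $2\hat X_{s'}=\cM_{s'}-\cM^*_s+\cM^*_{s-s'}$ for $s'\le s$, outside the jump times. Both martingales have unit jumps of bounded intensity, so~\eqref{eq:moments} follows from the Burkholder--Davis--Gundy inequality.
\end{proof}

\subsection{Convergence of the clock}

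\begin{lem}\label{lem:clock}
For all $\theta\in\R$, $\mu\geq0$ and $s>0$, the function $\xi\mapsto\EE_\xi[\exp(i\theta W^n_s-\mu T^n_s)]$ converges to $\exp(-s(\sigma^2\theta^2/2+\kappa\mu^{3/4}))$ in $L^1(m_0)$.
\end{lem}

\begin{proof}
Fix $\theta$ and $\mu$. By Lemma~\ref{lem:diffusive} we may assume that $\mu>0$. Let $\gamma=\kappa\mu^{3/4}$ and $\lambda=\mu n^{-4/3}$.
\smallskip

\noindent\textbf{Case 1:} $\theta=0$. Put $\varphi_s(\xi)=\EE_\xi[e^{-\mu T_s^n}]$. The change of variable $t=T_{ns}$ gives $u_\lambda/n=\int_0^\infty\varphi_s\dd s$ on $\cS_0$. By Theorem~\ref{thm:backbone}, $\delta_n\coloneqq\|u_\lambda/n-1/\gamma\|_{L^1(m_0)}\to0$. The strong Markov property at $T_{ns}$ and the stationarity of $\hat\xi$ yield
\[
\int_s^\infty\varphi_{s'}(\xi)\dd s'=\EE_\xi\big[e^{-\mu T_s^n}u_\lambda(\hat\xi_{ns})/n\big]=\varphi_s(\xi)/\gamma+R_s(\xi),\qquad\|R_s\|_{L^1(m_0)}\le\delta_n.
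\]
Subtracting this from the same identity at $s=0$, we get
\[
\varphi_s=1-\gamma\int_0^s\varphi_{s'}\dd s'+\gamma(R_0-R_s).
\]
Gronwall's inequality gives $\|\varphi_s-e^{-\gamma s}\|_{L^1(m_0)}\le2\gamma\delta_ne^{\gamma s}\to0$.
\smallskip

\noindent\textbf{Case 2:} general $\theta$. Let $\psi=\sigma^2\theta^2/2+\gamma$ and
\[
D_n(s)\coloneqq\int\big|\EE_\xi[e^{i\theta W^n_s-\mu T^n_s}]-e^{-\psi s}\big|\,m_0(\mathrm d\xi).
\]
The Markov property and stationarity imply that $D_n(s+s')\le D_n(s)+D_n(s')$. For $h\in(0,1]$ write
\[
e^{i\theta W^n_h-\mu T^n_h}=e^{i\theta W_h^n}+e^{-\mu T_h^n}-1+(e^{i\theta W_h^n}-1)(e^{-\mu T_h^n}-1).
\]
By H\"older's inequality, the last term has $L^1(\PP)$ norm at most
\[
|\theta|\,\EE[|W_h^n|^4]^{1/4}\,\EE[1-e^{-\mu T_h^n}]^{3/4}.
\]
By~\eqref{eq:moments} and Case 1, the upper limit of this expression is at most $Ch^{1/2}h^{3/4}$. The conditional expectation of the first three terms converges in $L^1(m_0)$ to $e^{-\sigma^2\theta^2h/2}+e^{-\gamma h}-1=e^{-\psi h}+O(h^2)$. Hence $\limsup_nD_n(h)\le Ch^{5/4}$. By subadditivity, $\limsup_nD_n(s)\le Cj(s/j)^{5/4}$ for every integer $j\ge s$, and we let $j\to\infty$.
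\end{proof}

\subsection{Conclusion for the horizontal coordinate}

\begin{proof}[Proof of Theorem~\ref{thm:horizontal}]
By Lemma~\ref{lem:clock}, the Markov property and stationarity, the finite-dimensional distributions of $(W^n_s,T^n_s)_{s\geq0}$ converge to those of $(\sigma B_s,\Sigma_{\kappa s})_{s\ge0}$. The processes $W^n$ have stationary increments, so~\eqref{eq:moments} with $q=4$ shows that they are tight, with continuous limit points.

Let $\ell^n(t)=n^{-1}\ell(n^{4/3}t)$. Since $\{\ell^n(t)>s\}=\{T_s^n<t\}$ and $\Sigma_{\kappa s}$ has no atoms, the finite-dimensional distributions of $(W^n,\ell^n)$ converge to those of $(\sigma B,\Lambda/\kappa)$. The functions $\ell^n$ are monotone and $\Lambda$ is continuous, so the pair converges in law for the locally uniform topology. By composition,
\[
(n^{-1/2}X_{n^{4/3}t})_{t\geq0}=(W^n_{\ell^n(t)})_{t\geq0}\Longrightarrow(\sigma B_{\Lambda_t/\kappa})_{t\geq0}.
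\]
Brownian scaling gives the first claim.

We have $E[B_{\Lambda_1}^2]=E[\Lambda_1]=1/\Gamma(7/4)$. For~\eqref{eq:intro-msd} it thus suffices to show that $t^{-3/4}X_t^2$ is uniformly integrable for large $t$. Let $\lambda=1/t$. We start from the identity
\[
\ell(\se_\lambda)^{3/2}=\frac32\int_0^{\se_\lambda}\big(\ell(\se_\lambda)-\ell(s)\big)^{1/2}\dd\ell(s).
\]
The Markov property, Jensen's inequality and reversibility give
\[
\EE[\ell(\se_\lambda)^{3/2}]\le\frac32\int_0^\infty e^{-\lambda s}\,\EE\big[\one_{\cS_0}(\xi_s)u_\lambda(\xi_s)^{1/2}\big]\dd s=\frac32\int u_\lambda^{3/2}\dd m_0\le Ct^{9/8},
\]
where the last step uses Theorem~\ref{thm:backbone}. Since $\se_\lambda\ge t$ with probability $1/e$, also $\EE[\ell(t)^{3/2}]\le Ct^{9/8}$. Using~\eqref{eq:moments} with $q=10$, we obtain for $x\ge1$ that
\begin{align*}
\PP(|X_t|>xt^{3/8})&\le\PP\big(\ell(t)>x^{3/2}t^{3/4}\big)+\PP\Big(\sup_{s\le x^{3/2}t^{3/4}}|\hat X_s|>xt^{3/8}\Big)\\
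&\le Cx^{-9/4}+Cx^{-5/2}.
\end{align*}
This implies the required uniform integrability.
\end{proof}

\subsection{Conclusion for the vertical coordinate}

\begin{proof}[Proof of Theorem~\ref{thm:vertical}]
Fix a continuous function $h:\R\to\R$ of compact support. Let $h_N(y,\eta)=h(y/N)$, so that $\|h_N\|_{L^2(m)}^2\le CN$, and set
\[
H_N(t)\coloneqq\EE[h(Y_{N^4t}/N)]=\langle P_{N^4t}\one_{\cS_0},h_N\rangle_{L^2(m)}.
\]
By the spectral theorem and~\eqref{eq:intro-return},
\[
|H_N'(t)|\le Ct^{-1}\|P_{N^4t/2}\one_{\cS_0}\|_{L^2(m)}\|h_N\|_{L^2(m)}\le Ct^{-9/8}.
\]
The functions $H_N$ are thus bounded and locally equicontinuous on $(0,\infty)$, and it suffices to identify the limit of their Laplace transforms.

Fix $\mu>0$ and let $\lambda=\mu N^{-4}$. By Theorem~\ref{thm:backbone},
\[
\int_0^\infty e^{-\mu t}H_N(t)\dd t=N^{-4}\langle u_\lambda,h_N\rangle_{L^2(m)}=\frac{\langle\Phi_\lambda,h_N\rangle_{L^2(m)}}{\kappa\mu^{3/4}N}+o(1).
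\]
In rank coordinates,
\[
\langle\Phi_\lambda,h_N\rangle_{L^2(m)}=h(0)+\rho_*^{-1}\sum_{k\ge1}\nu\big[\phi_k^{r_*,\lambda}\,\big(h(y_k/N)+h(-y_k/N)\big)\big].
\]
Only the terms with $k\le CN$ contribute, because $y_k\ge k$. By the law of large numbers, replacing $y_k$ by $k/\rho$ changes the sum by $o(N)$. Put $\tau(y)\coloneqq(\rho y/(a\sM))^4$. If $k/N\to\rho y$ with $y>0$, then by~\eqref{eq:phi} and Lemma~\ref{lem:current},
\[
\nu[\phi_k^{r_*,\lambda}]\longrightarrow P\big(a\,\se_\mu^{1/4}\sM\ge\rho y\big)=E[e^{-\mu\tau(y)}].
\]
The Laplace transform of $H_N$ therefore converges to
\[
\frac{\rho}{\rho_*\kappa}\int_\R h(y)\,E\big[\mu^{-3/4}e^{-\mu\tau(y)}\big]\dd y.
\]
This is the Laplace transform of $H(t)\coloneqq\int h(y)q_t(y)\dd y$, where
\[
q_t(y)\coloneqq\frac{\rho}{\rho_*\kappa\,\Gamma(3/4)}\,E\big[(t-\tau(y))^{-1/4}\one_{\{\tau(y)<t\}}\big].
\]
Substituting $y=\pm(a/\rho)\sM(tx)^{1/4}$ and using~\eqref{eq:constants}, we find
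\[
H(t)=\frac12\sum_\pm E\bigg[\frac{\sM}{E[\sM]}\int_0^1h\Big(\pm\frac a\rho\,\sM\,(tx)^{1/4}\Big)\frac{x^{-3/4}(1-x)^{-1/4}}{\Gamma(1/4)\Gamma(3/4)}\dd x\bigg].
\]
In particular $H$ is continuous, so $H_N(1)\to H(1)$. The latter is the expectation of $h$ under the probability law in~\eqref{eq:intro-vertical}.
\end{proof}

\begin{rem}
\begin{enumerate}
\item The article~\cite{BIOSV} also considers a tagged particle that, unlike the other particles, may not enter the teeth, and predicts that it is ultimately diffusive. Its environment process on $\cS_0$ has Dirichlet form $\cE^0$. The arguments of Subsection~\ref{sub:trace} apply with $\cE^0$ in place of $\hat\cE$ and without any time change. They show that this particle converges to a nondegenerate Brownian motion under diffusive scaling, for every $\rho\in(0,1)$.
\item In all our results the density is fixed while $t\to\infty$. We do not address the transient regimes predicted in~\cite{BIOSV} as $\rho\uparrow1$, nor the behavior of $\sigma$ in that limit.
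\end{enumerate}
\end{rem}

\end{document}
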